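\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\tpdiv}{tp.div}

\begin{document}

\title[Cylinders over GDF surfaces]{Cylinders over GDF surfaces:\\ a short proof of the isomorphism criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

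\begin{abstract}
Let $X$ and $X'$ be normal affine surfaces carrying $\A^1$-fibrations with reduced fibers over a smooth affine curve $B$. By a theorem of Flenner, Kaliman, and Zaidenberg, $X\times\A^1$ and $X'\times\A^1$ are isomorphic over $B$ exactly when the two surfaces have the same Danielewski-Fieseler quotient and linearly equivalent type divisors. We give a short elementary proof. The coordinate rings of the two cylinders are exhibited as one and the same subring of a polynomial ring in two variables over the function field of $B$. The only global tool is the lifting of a regular function from a closed subscheme of an affine surface, and the isomorphism is given by a closed formula.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

The Zariski Cancellation Problem concerns the extent to which an affine variety $X$ is determined by its cylinder $X\times\A^1$. Danielewski \cite{Da} found non-isomorphic $\A^1$-fibered affine surfaces with isomorphic cylinders. This raised the question of what the cylinder over such a surface does remember.

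We work over an algebraically closed field $\kk$ of characteristic zero, and $B$ denotes a smooth affine curve. Consider a \emph{generalized Danielewski-Fieseler} (\emph{GDF}) \emph{surface} over $B$, that is, a normal affine surface $X$ with a surjective morphism $\pi\colon X\to B$ whose fibers are all reduced and whose general fibers are affine lines. The fiber components of $\pi$ are the points of a possibly non-separated curve $\DF(\pi)$. The \emph{type divisor} $\tpdiv(\pi)$ on this curve counts the blowups which produce each component from $B\times\A^1$; see Section \ref{sec:prelim}. Our subject is the following criterion (\cite[Thm.\ 0.3]{FKZ2}; see also \cite{FKZ3}).

\begin{thm}[Flenner, Kaliman, and Zaidenberg]\label{thm:main}
For GDF surfaces $\pi\colon X\to B$ and $\pi'\colon X'\to B$ the following conditions are equivalent:
\begin{itemize}
\item[{\rm (i)}] $X\times\A^1$ and $X'\times\A^1$ are isomorphic over $B$;
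\item[{\rm (ii)}] there is a $B$-isomorphism $\tau\colon\DF(\pi)\to\DF(\pi')$ for which $\tpdiv(\pi)$ is linearly equivalent to $\tau^*(\tpdiv(\pi'))$.
\end{itemize}
\end{thm}

The substance of the theorem is the implication (ii)$\Rightarrow$(i). In \cite[\S\S 3--6]{FKZ2} it is obtained by transforming the fiber trees into bushes, level after level, and then patching isomorphisms by induction on the number of special fibers. That proof uses the Jung-van der Kulk Theorem and three results of \cite{FKZ1}: relative flexibility, a relative Abhyankar-Moh-Suzuki Theorem, and the rigidity of cylinders under deformation.

Two later works are closer to ours. Both start from Danielewski's fiber product $X\times_{\DF(\pi)}X'$. If the type divisors are principal, the surfaces are $\G_a$-torsors over $\DF(\pi)$, and this product is a cylinder over each of them. Otherwise it is a non-trivial line bundle over each of them, and the trick does not apply as it stands. Dubouloz \cite[\S 2]{Du2} treats the surfaces as torsors under line bundles and uses a variant of the trick. He obtains, over $\mathbb C$, a more general criterion which also allows multiple fibers. Moser-Jauslin and Poloni \cite{MP} make the original trick explicit when $B=\A^1$, there is one special fiber, and the type divisor is principal. They pass through an auxiliary surface $\{xy=P(z)\}$ and find a slice of a locally nilpotent derivation by Hermite interpolation.

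We compare $X$ and $X'$ directly, in one step. Let $K$ be the function field of $B$, and let $u,u'$ be coordinates on the generic fibers of $\pi,\pi'$, scaled so that the type divisors are equal. We show that
\[
\cO(X)\Big[\frac{u'-u-f}{z}\Big]=\cO(X')\Big[\frac{u'-u-f'}{z}\Big]\quad\mbox{inside}\quad K[u,u']\,.
\]
Here $z\in\cO(B)$ vanishes to high enough order along the special fibers, and $f\in\cO(X)$, $f'\in\cO(X')$ are any functions with certain prescribed residues modulo $z$. The verification is a linear change of variables in each local chart. It handles all fibers and all levels at once. No torsors, cohomology, auxiliary surface, affineness criterion, or derivations are involved, and no result of the papers quoted above is used.

\begin{rems}
1. Several ingredients are known, and we reprove them. The charts of Lemma \ref{lem:charts} go back to Fieseler \cite{Fi} and Dubouloz \cite{Du1}. The proof of (i)$\Rightarrow$(ii) is the Jacobian argument of \cite[Prop.\ 6.1]{FKZ2}. The device of producing a cylinder coordinate by subtracting a function with prescribed values on the fiber components, and then dividing by the equation of the fiber, appears in \cite[\S 4]{MP}. For the surfaces $\{x^ny=P(z)\}$, formulas resembling \eqref{eq:formula} below are given in \cite[\S 5]{MP}; they extend an isomorphism of Russell recorded in \cite{SY}.

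2. What we add is the observation that, for an arbitrary type divisor, the fiber product becomes a cylinder over both surfaces after one affine modification along the diagonals of its thickened special fibers; see Remark \ref{rems:final}.1. The general idea of comparing cylinders by means of affine modifications comes from Asanuma \cite{As} and is central in \cite{FKZ1,FKZ2}.
\end{rems}

Section \ref{sec:prelim} contains the definitions and two elementary lemmas. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:complements}, which is not needed for the proof, explains the geometry of the construction and gives an example.

\section{Preliminaries}\label{sec:prelim}

We begin with the notions from \cite[\S 1]{FKZ2} which enter the statement of Theorem \ref{thm:main}.

\begin{defi}[\emph{Trivializing sequence and levels}]\label{def:levels}
A \emph{trivializing sequence} for a GDF surface $\pi\colon X\to B$ is a chain of GDF surfaces over $B$,
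\begin{equation}\label{eq:seq}
X=X_m\longrightarrow X_{m-1}\longrightarrow\ldots\longrightarrow X_0=B\times\A^1\,,
\end{equation}
in which every arrow is a \emph{fibered modification}. This means that one blows up a finite set of reduced points, the \emph{center}, and deletes the proper transforms of the fiber components which meet the center.

The fibers of $X_0\to B$ have \emph{level} $0$. A fiber component which misses the center keeps its level. A point of the center lying on a component of level $l$ gives rise to a component of level $l+1$. Thus the level is the distance to the root in the fiber tree of \cite[Def.\ 1.6]{FKZ2}.
\end{defi}

\begin{defi}[\emph{Danielewski-Fieseler quotient}]\label{def:DF}
The curve $q\colon\DF(\pi)\to B$ is obtained from $B$ by replacing each closed point $b$ with one copy of $b$ for every component of $\pi^{-1}(b)$. The map $q$ is a local isomorphism. A $B$-isomorphism $\DF(\pi)\to\DF(\pi')$ is therefore the same thing as a choice, for every $b\in B$, of a bijection between the components of $\pi^{-1}(b)$ and those of $\pi'^{-1}(b)$.

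Throughout, $c$ denotes a closed point of $\DF(\pi)$ and $b$ stands for $q(c)$. We write $F_c$ for the corresponding component of $\pi^{-1}(b)$ and $l_c$ for its level. Only finitely many $l_c$ are nonzero.
\end{defi}

\begin{defi}[\emph{Type divisor}]\label{def:type}
One sets $\tpdiv(\pi)=-\sum_c l_c\,c$. Two divisors on $\DF(\pi)$ are \emph{linearly equivalent} if their difference is $q^*(\dv h)=\sum_c\ord_b(h)\,c$ for some nonzero rational function $h$ on $B$.
\end{defi}

The type divisor is defined through \eqref{eq:seq}, so a trivializing sequence for each surface is part of the data in Theorem \ref{thm:main}. These sequences may be chosen arbitrarily.

\begin{nota}
Put $R=\cO(B)$ and $K=\Frac R$. For $b\in B$ let $\cO_b\subset K$ be the local ring, and fix a local parameter $t_b\in R$ at $b$. Write $X_0=\Spec R[u]$. The arrows in \eqref{eq:seq} do not change the generic fiber, so $\cO(X)\otimes_RK=K[u]$. The \emph{chart} $U_c$ is the open subscheme of $X\times_B\Spec\cO_b$ obtained by deleting all components of the closed fiber other than $F_c$. Objects attached to $X'$ carry a prime, which never denotes a derivative.
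\end{nota}

\begin{lem}\label{lem:charts}
The curves $F_c$ are pairwise disjoint. For every $c$ there is $a_c\in R$ such that
\begin{equation}\label{eq:chart}
U_c=\Spec A_c,\qquad\mbox{where}\quad A_c=\cO_b[x_c]\quad\mbox{and}\quad u=a_c+t_b^{l_c}x_c\,.
\end{equation}
Furthermore, $\cO(X)=\bigcap_cA_c$ inside $K[u]$.
\end{lem}

\begin{proof}
We prove the first two assertions by induction on the length $m$ of \eqref{eq:seq}. For $m=0$ take $a_c=0$ and $x_c=u$. Let $F$ be a fiber component of $X_{m-1}$ over $b$, of level $l$, with chart $\Spec\cO_b[x]$ where $u=a+t_b^lx$. If $F$ misses the center, then $X_m\to X_{m-1}$ is an isomorphism over this chart.

Otherwise $F$ is replaced by disjoint curves, one for each point of the center on $F$. Such a point has ideal $(t_b,x-\alpha)$ with $\alpha\in\kk$. In the blowup of this ideal, the complement of the proper transform of $F=\{t_b=0\}$ is $\Spec\cO_b[\tilde x]$ with $\tilde x=(x-\alpha)/t_b$. The other points of the center on $F$ lie on the deleted curve. So $\Spec\cO_b[\tilde x]$ is the chart of the new component, which has level $l+1$, and $u=(a+\alpha t_b^l)+t_b^{l+1}\tilde x$, as required.

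Finally, the local rings of $U_c$ are local rings of $X$, and every closed point of $X$ lies in some $U_c$. Hence a rational function is regular on $X$ if and only if it belongs to every $A_c$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $z\in R\setminus\{0\}$, and let an element $d_c\in R$ be given for every $c$. Then there is $f\in\cO(X)$ such that $f-d_c\in zA_c$ for all $c$.
\end{lem}

\begin{proof}
The closed subscheme $Z=\{z=0\}$ of $X$ is supported on the finitely many disjoint curves $F_c$ with $z(b)=0$. So $Z$ is a disjoint union of open subschemes $Z_c$, with $Z_c$ supported on $F_c$. Since $X$ is affine, the regular function on $Z$ which equals $d_c$ on each $Z_c$ lifts to some $f\in\cO(X)$. If $z(b)=0$, then $\Spec(A_c/zA_c)\to X$ factors through $Z_c$, whence $f-d_c\in zA_c$. If $z(b)\neq0$, then $zA_c=A_c$ and there is nothing to check.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

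Whenever a $B$-isomorphism $\tau\colon\DF(\pi)\to\DF(\pi')$ is given, we write $l'_c,a'_c,x'_c,A'_c$ for the data of $X'$ at the point $\tau(c)$. In this notation
\begin{equation}\label{eq:difference}
\tpdiv(\pi)-\tau^*(\tpdiv(\pi'))=\sum_c(l'_c-l_c)\,c\,.
\end{equation}

\subsection{From cylinders to type divisors}
The next proposition gives (i)$\Rightarrow$(ii).

\begin{prop}\label{prop:only-if}
A $B$-isomorphism $\varphi\colon X\times\A^1\to X'\times\A^1$ induces a $B$-isomorphism $\tau\colon\DF(\pi)\to\DF(\pi')$ for which the divisor \eqref{eq:difference} is principal.
\end{prop}

\begin{proof}
The fiber components of $X\times\A^1\to B$ are the planes $F_c\times\A^1$. So the rule $\varphi(F_c\times\A^1)=F'_{\tau(c)}\times\A^1$ defines $\tau$; see Definition \ref{def:DF}. Let $v,v'$ be coordinates on the two factors $\A^1$, and identify the function fields of the cylinders via $\varphi^*$. As $\varphi$ maps generic fiber onto generic fiber and $U_c\times\A^1$ onto $U'_{\tau(c)}\times\A^1$, one has
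\[
K[u,v]=K[u',v']\qquad\mbox{and}\qquad\cO_b[x_c,v]=\cO_b[x'_c,v']\quad\mbox{for all }c\,.
\]
The Jacobian determinant of a change of variables in a polynomial ring over a domain is a unit of that domain. By \eqref{eq:chart} this gives
\[
J:=\frac{\partial(u',v')}{\partial(u,v)}\in K^\times\qquad\mbox{and}\qquad t_b^{\,l_c-l'_c}J=\frac{\partial(x'_c,v')}{\partial(x_c,v)}\in\cO_b^\times\,.
\]
Thus $l'_c-l_c=\ord_bJ$ for all $c$, and \eqref{eq:difference} equals $q^*(\dv J)$.
\end{proof}

\subsection{Construction of a common cylinder}
It remains to prove (ii)$\Rightarrow$(i). We now regard $u$ and $u'$ as independent variables over $K$. Then $\cO(X)\subset K[u]$ and $\cO(X')\subset K[u']$ are both $R$-subalgebras of $K[u,u']$.

\begin{prop}\label{prop:if}
Assume that {\rm (ii)} holds. Then there are $v,v'\in K[u,u']$, transcendental over $K[u]$ and over $K[u']$ respectively, such that $\cO(X)[v]=\cO(X')[v']$. Consequently, $X\times\A^1$ and $X'\times\A^1$ are isomorphic over $B$.
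\end{prop}

\begin{proof}
By (ii), the divisor \eqref{eq:difference} equals $q^*(\dv(h/h'))$ for some nonzero $h,h'\in R$. In other words, for every $c$ the two elements
\[
e_c=h\,t_b^{l_c}\qquad\mbox{and}\qquad e'_c=h'\,t_b^{l'_c}
\]
have the same order $m_c$ at $b$. Since $m_c=0$ for all but finitely many $c$, we can fix $z\in R\setminus\{0\}$ with $\ord_bz\ge m_c$ for all $c$.

Put $d_c=h'a'_c-ha_c\in R$. Lemma \ref{lem:lift}, applied to $X$ and to $X'$, gives $f\in\cO(X)$ and $f'\in\cO(X')$ such that
\begin{equation}\label{eq:f}
f-d_c\in zA_c\qquad\mbox{and}\qquad f'-d_c\in zA'_c\qquad\mbox{for all }c\,.
\end{equation}
Define
\begin{equation}\label{eq:v}
v=\frac{h'u'-hu-f}{z}\,,\qquad v'=\frac{h'u'-hu-f'}{z}\,,\qquad y_c=\frac{h'u'-hu-d_c}{z}\,.
\end{equation}
The polynomial $v$ has degree one in $u'$, so it is transcendental over $K[u]$. Likewise $v'$ is transcendental over $K[u']$.

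By \eqref{eq:chart} one has $zy_c=e'_cx'_c-e_cx_c$, that is,
\[
x'_c=\frac{e_c}{e'_c}\,x_c+\frac{z}{e'_c}\,y_c\,,\qquad\mbox{where}\quad\frac{e_c}{e'_c}\in\cO_b^\times\quad\mbox{and}\quad\frac{z}{e'_c}\in\cO_b\,.
\]
Hence $\cO_b[x_c,y_c]=\cO_b[x'_c,y_c]$. By \eqref{eq:f} one has $v-y_c\in A_c$ and $v'-y_c\in A'_c$. Therefore
\begin{equation}\label{eq:key}
A_c[v]=\cO_b[x_c,y_c]=\cO_b[x'_c,y_c]=A'_c[v']\qquad\mbox{for all }c\,.
\end{equation}
An element of the polynomial ring $K[u][v]$ lies in $A_c[v]$ if and only if all its coefficients lie in $A_c$, and similarly for $K[u'][v']$. So Lemma \ref{lem:charts} and \eqref{eq:key} yield
\[
\cO(X)[v]=\bigcap_cA_c[v]=\bigcap_cA'_c[v']=\cO(X')[v']\,.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{On the isomorphism of cylinders}\label{sec:complements}

Solving \eqref{eq:v} for $u'$ and $v'$, with $f\in K[u]$ and $f'\in K[u']$, one finds that the isomorphism $X\times\A^1\to X'\times\A^1$ of Proposition \ref{prop:if} is given by
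\begin{equation}\label{eq:formula}
u'=\frac{hu+f(u)+zv}{h'}\,,\qquad v'=v+\frac{f(u)-f'(u')}{z}\,.
\end{equation}
By \eqref{eq:key} it induces the prescribed isomorphism $\tau$ of the quotients.

\begin{rems}\label{rems:final}
1. The fiber product $X\times_{\DF(\pi)}X'$ has the charts $\Spec\cO_b[x_c,x'_c]$. The ring \eqref{eq:key} results from $\cO_b[x_c,x'_c]$ by adjoining $y_c$. This is the affine modification (\cite{KZ}) along the divisor of $z/e'_c$ with center the ideal
\[
\big(z/e'_c,\ x'_c-(e_c/e'_c)\,x_c\big)\,,
\]
which defines a diagonal in a thickening of $F_c\times F'_{\tau(c)}$. If the type divisor is principal, one can choose $z$ with $\ord_bz=m_c$ for all $c$. Then nothing is modified, and one recovers Danielewski's construction.

2. The proof of Proposition \ref{prop:only-if} remains valid when $v$ and $v'$ are $n$-tuples of variables. Hence for each $n\ge1$, conditions (i) and (ii) are also equivalent to the existence of a $B$-isomorphism $X\times\A^n\cong X'\times\A^n$.

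3. The characteristic of $\kk$ played no role. Theorem \ref{thm:main} holds over any algebraically closed field for GDF surfaces equipped with trivializing sequences.
\end{rems}

\begin{exa}
Let $B=\Spec\kk[t]$. Let $X$ and $X'$ be GDF surfaces whose only special fiber lies over $t=0$ and has three components, with the data $(a_c,l_c)$ of Lemma \ref{lem:charts} equal to
\[
(0,2),\ (t,2),\ (1,1)\quad\mbox{for }X\qquad\mbox{and}\qquad(0,2),\ (-1,2),\ (1,1)\quad\mbox{for }X'\,.
\]
Their fiber trees are the spring bush and the bush of type $(0,1,2)$ drawn in \cite[Fig.\ 3]{FKZ2}. The type divisors agree and are not principal. Take $h=h'=1$ and $z=t^2$, so that $(d_c)=(0,\,-1-t,\,0)$. The functions
\[
p=\frac{u(u-1)^2}{t}\in\cO(X)\qquad\mbox{and}\qquad p'=\frac{u'(u'-1)}{2}\in\cO(X')
\]
are congruent to $0,1,0$ modulo $t$ in the three charts. The polynomial $E(T)=3T^2-2T^3$ satisfies $T^2\mid E$ and $(T-1)^2\mid E-1$. So $E(p)$ and $E(p')$ are congruent to $0,1,0$ modulo $t^2$, and one may take $f=-(1+t)E(p)$ and $f'=-(1+t)E(p')$. By \eqref{eq:formula}, an isomorphism $X\times\A^1\to X'\times\A^1$ is given by
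\[
u'=u-(1+t)E(p)+t^2v\,,\qquad v'=v+(1+t)\,\frac{E(p')-E(p)}{t^2}\,.
\]
\end{exa}

\end{document}
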